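\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\tH}{\tilde{\mathcal H}_n}
\newcommand{\tS}{\tilde{\mathcal S}_n}
\newcommand{\tR}{\tilde{\mathcal R}_n}
\newcommand{\dv}{{\rm div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On maximal curves with many totally ramified points: a characterization of the Giulietti--Korchm\'aros and Skabelund covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an $\F_{q^2}$-maximal curve be a separable cover of degree $m$ of an arbitrary curve of genus $\gamma$, with more than $\max\{4,\,2\gamma+2(q+1)/m\}$ totally ramified points. We prove that the base curve descends to a subfield $\F_n$, $q^2=n^j$, over which the images of these points are rational. If there is no other ramification, the genus is $O(q^{1+2/j})$, and this is sharp for every $j\geq2$. If more than $2(q+1)/3$ points are totally ramified, the curve is a cyclic quotient of the Hermitian curve, of the Giulietti--Korchm\'aros curve, or of one of the two Skabelund curves. No automorphism is assumed to exist.
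\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $K$ be an algebraic closure of $\F_{q^2}$. Unless they are given as divisors on a surface, curves are projective, non-singular and absolutely irreducible. A curve of genus $g$ over $\F_{q^2}$ is \emph{maximal} if it has $q^2+1+2gq$ rational points.

Four families of maximal curves come from a single recipe. One takes a Deligne--Lusztig curve $\cC$ over $\F_n$ from Table~\ref{tabDL} and forms the cover
\begin{equation}\label{cover}
t^m=x^n-x,
\end{equation}
which is totally ramified over the $q+1$ points of $\cC(\F_n)$.

\begin{table}[htbp]
\caption{The Deligne--Lusztig curves ($n_0>1$ is a power of $p$)}\label{tabDL}
\begin{center}\small
\begin{tabular}{l|l|c|c|c}
$\cC$ & equations & $n$ & $\theta$ & $q$\\ \hline\hline
line & & any & $0$ & $n$\\
Hermitian & $y^{n_0}+y=x^{n_0+1}$ & $n_0^2$ & $n_0$ & $n^{3/2}$\\
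Suzuki & $y^n-y=x^{n_0}(x^n-x)$ & $2n_0^2$ & $2n_0$ & $n^2$\\
Ree & $y^n-y=x^{n_0}(x^n-x)$, \ $z^n-z=x^{2n_0}(x^n-x)$ & $3n_0^2$ & $3n_0$ & $n^3$
\end{tabular}
\end{center}
\end{table}

For $m=n+1-\theta$, the line gives the Hermitian curve over $\F_{q^2}$, up to $K$-isomorphism. The other three rows give the Giulietti--Korchm\'aros curve $\tH$ \cite{GK} and the Skabelund curves $\tS$ and $\tR$ \cite{Sk}. These are $\F_{q^2}$-maximal and satisfy $2g-2=(q+1)(n-2)$. Giulietti, Montanucci, Quoos and Zini \cite{GMQZ} found the automorphism groups of $\tS$ and $\tR$, and showed that neither curve is a Galois quotient of the Hermitian curve over $\F_{q^2}$. Further maximal Kummer covers, again branched over the points of a subfield, are due to Garcia, G\"uneri and Stichtenoth \cite{GGS}, Beelen and Montanucci \cite{BM}, and Ma and Wang \cite{MW1}.

These examples raise three questions. Does the recipe work for other base curves? Must the branch locus come from a subfield? Why do the genera have the orders $q^2,q^{5/3},q^{3/2},q^{7/5},q^{4/3},\ldots$? We answer them for covers with many totally ramified points.

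Throughout, $\cX$ is an $\F_{q^2}$-maximal curve of genus $g$, and $\pi:\cX\to\cC$ is a separable $\F_{q^2}$-morphism of degree $m\geq2$ onto a curve of genus $\gamma$. We write $B\subset\cX(K)$ for the set of totally ramified points, and we always assume that
$$b:=|B|\geq5.$$
The cover $\pi$ need not be Galois. Our first result recovers the four families from numerical data alone.

\begin{theorem}\label{ThFour}
If $m\geq3$ and $b>2(q+1)/3$, then $b=q+1$ and $\pi$ is cyclic. If moreover $2g<(2m-3)q-1$, then, up to $K$-isomorphism, $\cC$ is one of the curves in Table~{\rm\ref{tabDL}}, $m$ divides $n+1-\theta$, and $\cX$ is given by \eqref{cover}. Thus $\cX$ is the Hermitian curve, $\tH$, $\tS$, $\tR$, or a cyclic quotient of one of them.
\end{theorem}

Theorem~\ref{ThFour} rests on a structure theorem for all covers such that
\begin{equation}\label{many}
b>2\gamma+\frac{2(q+1)}{m}.
\end{equation}
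The covers in \cite{BM,GGS,GK,MW1,Sk} mentioned above satisfy \eqref{many}; see Section~\ref{SecCases}.

\begin{theorem}\label{ThStructure}
Assume \eqref{many}. Then $m$ divides $q+1$, and $\cC$ has a model over a subfield $\F_n$, where $q^2=n^j$ and $j\geq2$, with the following properties.
\begin{enumerate}[i)]
\item The points of $\pi(B)$ are $\F_n$-rational.
\item The Frobenius eigenvalues of $\cC$ over $\F_n$ are roots of a polynomial $\Psi$ of degree at most $j-2$, with non-negative integer coefficients and $\Psi(1)=(q+1)/m$.
\item We have $mb\leq(n+1)(q+1)$. If $\pi$ is unramified outside $B$, then $g<q^{2/j}(q+1)$.
\end{enumerate}
\end{theorem}

The exponent $1+2/j$ is attained for every $j\geq2$. The next theorem explains why the Skabelund covers occur only in characteristics $2$ and $3$, and shows that they are extremal.

\begin{theorem}\label{ThCases}
In the situation of Theorem~{\rm\ref{ThStructure}}, assume that $\gamma>0$. Then $j\geq3$, and the following hold.
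\begin{enumerate}[i)]
\item If $j$ is even, then either $p=2$ and $j\equiv4\pmod 8$, or $p\equiv3\pmod4$ and $j\equiv2p\pmod{4p}$.
\item If $j$ is prime, then $\cC$ is $\F_n$-maximal.
\item If $j=3,4$ or $6$ and $\pi$ is unramified outside $B$, then $2g-2\leq(q+1)(n-2)$. Equality holds if and only if $\cX$ is $K$-isomorphic to $\tH$, $\tS$ or $\tR$, respectively.
\end{enumerate}
\end{theorem}

The closest earlier work is that of Ma and Wang \cite{MW2}. For $q\geq125$ they classify the maximal curves of genus at least $(q^{5/3}-2q+q^{2/3})/2$, and those with more than $\sqrt q\,|\cX(\F_{q^2})|$ automorphisms. This characterizes $\tH$, but both Skabelund curves lie outside these ranges. Our results have a hypothesis on ramification instead, and they apply down to genera of order $q$. Skabelund \cite{Sk} and Tafazolian \cite{T1} identify $\tH$, $\tS$ and $\tR$ with ray class fields; there the base curve and the branch locus are given in advance, whereas here they are conclusions. For Kummer covers of the line, the divisibility $m\mid q+1$ and the rationality of the branch points over $\F_{q^2}$ were studied in \cite{ABQ,TT}. We do not classify all maximal curves in these ranges of genera, and when $b\leq2(q+1)/3$ we do not determine $\cX$ up to isomorphism.

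The method is as follows. The Hermitian form of Korchm\'aros and Torres \cite{KT} has a trace along $\pi$, whose zeros form a correspondence on $\cC$ fixing every point of $\pi(B)$. A discriminant estimate shows that this correspondence is a sum of graphs of powers of one Frobenius map. This produces both the subfield and the polynomial $\Psi$.

Section~\ref{SecPrelim} collects the known results that we use. Section~\ref{SecRam} constructs the correspondence and proves the first assertion of Theorem~\ref{ThFour}. Section~\ref{SecPoly} bounds the number of points of a curve in terms of $\Psi$. Theorems~\ref{ThStructure}, \ref{ThFour} and \ref{ThCases} are proved in Sections~\ref{SecField}, \ref{SecFour} and \ref{SecCases}, in this order.

\section{Preliminary results}\label{SecPrelim}

We work over $K$, and denote by $\Phi$ the $\F_{q^2}$-Frobenius of $\cX$ or of $\cC$. For every $P_0\in\cX(\F_{q^2})$ and every $R\in\cX$, we have by \cite[Corollary 1.2]{FGT}
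\begin{equation}\label{fund}
qR+\Phi(R)\sim(q+1)P_0 .
\end{equation}
The divisor $(q+1)P_0$ is very ample by \cite[Theorem 2.5]{KT}.

A prime denotes the conjugate of a curve, sheaf or section under the $q$-th power map of $K$. Thus $R\mapsto R'$ is a purely inseparable morphism $\cX\to\cX'$ of degree $q$. The following lemma is an intrinsic version of the Hermitian form of \cite{KT}.

\begin{lemma}\label{LemForm}
Let $V=H^0(\cX,\cO((q+1)P_0))$. There is $h\in V\otimes V'$ such that, for every $R\in\cX$,
$$\dv\, h(\cdot,R')=qR+\Phi(R),\qquad \dv\, h(R,\cdot)=R'+q\,\Phi^{-1}(R)'.$$
\end{lemma}

\begin{proof}
On $\cX\times\cX'$, consider the sum of the prime divisors $\{(R,R')\}$ and $\{(\Phi(R),R')\}$. Its restrictions to the fibres are the divisors in the statement. By \eqref{fund} and the seesaw principle, its class is $\cO((q+1)P_0)\boxtimes\cO((q+1)P_0')$. Take for $h$ an equation of this divisor.
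\end{proof}

We also need the uniqueness of the curves in Table~\ref{tabDL}. It is due to R\"uck and Stichtenoth in the Hermitian case, to Fuhrmann and Torres in the Suzuki case, and to Tafazolian in the Ree case.

\begin{theorem}[\cite{RS,FT,T2}]\label{ThUnique}
Let $n,\theta,q$ be as in one of the last three rows of Table~{\rm\ref{tabDL}}. A curve over $\F_n$ with $q+1$ rational points, whose genus $\gamma$ satisfies
$$2\gamma-2=\frac{(q+1)(\theta-2)}{n+1-\theta},$$
is $\F_n$-isomorphic to the curve in that row.
\end{theorem}

On each curve of Table~\ref{tabDL}, the function $x$ has a unique pole $Q_\infty$, of order $q/n$. Hence
\begin{equation}\label{divf}
\dv(x^n-x)=\sum_{Q\in\cC(\F_n)}Q-(q+1)Q_\infty .
\end{equation}

\section{The totally ramified points}\label{SecRam}

Condition \eqref{many} is not assumed in this section.

\begin{lemma}\label{LemRational}
The points of $B$ are $\F_{q^2}$-rational, and $d:=(q+1)/m$ is an integer. Moreover, $d\pi(P)\sim d\pi(R)$ for all $P,R\in B$.
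\end{lemma}

\begin{proof}
Let $u\in K(\cX)^*$ have its divisor supported on a proper subset of $B$. We claim that $u\in K(\cC)$. The norm of $u$ has divisor $m\,\dv(u)$ on $\cX$, so $u^m\in K(\cC)$. By separability $u^{m_1}\in K(\cC)$, where $m_1$ is the part of $m$ prime to $p$. At the image of a point of $B$ where $u$ is a unit, the extension $K(\cC)(u)/K(\cC)$ is therefore both unramified and totally ramified. This proves the claim. In particular, the orders of $u$ at the points of $B$ are divisible by $m$.

The set $B$ is $\Phi$-invariant. Suppose that $P\in B$ and $\Phi(P)\neq P$, and choose $R\in B\setminus\{P,\Phi(P)\}$. By \eqref{fund} there is a function with divisor $qP+\Phi(P)-qR-\Phi(R)$. The claim applies to it, since $b\geq5$. But it has a simple zero at $\Phi(P)$, a contradiction. So the points of $B$ are rational, and the remaining assertions follow by applying the claim to a function with divisor $(q+1)(P-R)$.
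\end{proof}

In particular $p\nmid m$. Take $P_0\in B$ and put $\cL=\cO_\cC(d\pi(P_0))$, so that $V=H^0(\cX,\pi^*\cL)$. Then
$$V=V_0\oplus V_1,\qquad V_0=H^0(\cC,\cL),\qquad V_1=\ker({\rm Tr}:V\to V_0).$$
For $P\in B$ and $v\in V$ we have ${\rm Tr}(v)(\pi(P))=m\,v(P)$. Hence \emph{every section in $V_1$ vanishes on $B$}. For general $R$, the divisor $qR+\Phi(R)$ is not a pull-back from $\cC$. Thus $V_1\neq0$, and
\begin{equation}\label{bmax}
b\leq q+1 .
\end{equation}

\begin{lemma}\label{LemZ}
Assume that $b>d$. Then $h=h_0+h_1$ with $h_0\in V_0\otimes V_0'$ and $h_1\in V_1\otimes V_1'$. The divisor $Z$ of $h_0$ on $\cC\times\cC'$ has class $\cL\boxtimes\cL'$. For every $Q\in\pi(B)$, it meets each of the curves $\{Q\}\times\cC'$ and $\cC\times\{Q'\}$ only at $(Q,Q')$, with multiplicity $d$.
\end{lemma}

\begin{proof}
Let $h_{kl}$ be the component of $h$ in $V_k\otimes V_l'$, and let $P\in B$. The section $h(\cdot,P')$ has divisor $(q+1)P$, so it lies in $V_0$ by Lemma~\ref{LemRational}. Since $V_1'$ vanishes at $P'$, this gives
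$$h_{10}(\cdot,P')=0,\qquad h_{00}(\cdot,P')=h(\cdot,P').$$
A non-zero section of $\cL'$ has at most $d<b$ zeros, so $h_{10}=0$. The second equality gives the restriction of $Z$ to $\cC\times\{\pi(P)'\}$. The same argument applies with the two factors exchanged.
\end{proof}

\begin{proposition}\label{PropGap}
If $m\geq3$ and $b>2(q+1)/3$, then $b=q+1$. Moreover $K(\cX)=K(\cC)(t)$, where $t^m=f\in K(\cC)$ and
$$\dv(f)=\sum_{Q\in\pi(B)}Q-(q+1)\pi(P_0).$$
\end{proposition}

\begin{proof}
We first show that the ratio $\tau$ of two non-zero elements of $V_1$ lies in $K(\cC)$. Both sections vanish on $B$, so $\deg\tau\leq q+1-b$. Let $\hat\cX\to\cC$ be the Galois closure of $\pi$, and let $M$ be the degree of $\hat\cX\to\cX$. By Abhyankar's lemma the latter map is unramified over $B$. So there are $bM$ points of $\hat\cX$ over $\pi(B)$, and at each of them all conjugates of $\tau$ take the same value in $\mathbb P^1$. Two distinct maps $\hat\cX\to\mathbb P^1$ of degree $M\deg\tau$ agree at no more than $2M\deg\tau$ points. Thus $\tau\notin K(\cC)$ would give $b\leq2(q+1-b)$, against the hypothesis.

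Lemma~\ref{LemZ} applies, since $b>d$. We next show that $(Q,Q')\in Z$ implies $Q\in\pi(B)$. Choose $t\in V_1$ such that the functions $v/t\in K(\cC)$, $v\in V_1$, are all regular at $Q$. Then $h_1=\xi\cdot(t\otimes t')$, where $\xi$ is a function on $\cC\times\cC'$ regular at $(Q,Q')$. For $P\in\pi^{-1}(Q)$, both $h$ and $h_0$ vanish at $(P,P')$, and so does $h_1$. There are two cases.
\begin{itemize}
\item $\xi(Q,Q')\neq0$. Then $t$, and hence all of $V_1$, vanishes at every point of $\pi^{-1}(Q)$. So $V$ does not separate the points of this fibre. By very ampleness the fibre is a single point.
\item $\xi(Q,Q')=0$. Then $h(\cdot,P')$ vanishes on the divisor $\pi^*Q$, that is, $\pi^*Q\leq qP+\Phi(P)$, for every $P\in\pi^{-1}(Q)$. If the fibre had more than one point, it would consist of two points of multiplicity one. This is impossible for $m\geq3$.
\end{itemize}

Now pull $h_0$ back to $\cC$ by $Q\mapsto(Q,Q')$. We obtain a section of a line bundle of degree $d(q+1)$ that vanishes only on $\pi(B)$. At a point of $\pi(B)$, in conjugate local parameters, this section is $h_0(x,x^q)\equiv h_0(x,0)\pmod{x^q}$. It has order $d$, by Lemma~\ref{LemZ} and because $d<q$. Hence $bd=d(q+1)$, and $b=q+1$.

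Finally, regard a non-zero $t\in V_1$ as a function. Its divisor is $\sum_{P\in B}P-(q+1)P_0$, so $f=t^m$ is a constant multiple of the norm of $t$. As $t$ has a simple zero at a totally ramified point, it generates $K(\cX)$ over $K(\cC)$.
\end{proof}

\section{Frobenius relations with non-negative coefficients}\label{SecPoly}

The inequalities below use only that $\cC(\F_n)\subseteq\cC(\F_{n^k})$, as in Ihara's bound \cite{Ih}. The equality case is an analogue for curves of the Feit--Higman theorem on generalized polygons \cite{FH}.

\begin{proposition}\label{PropPoly}
Let $\cC$ be any curve of genus $\gamma\geq1$ over $\F_n$, with $N\geq1$ rational points. Suppose that its Frobenius eigenvalues are roots of $\Psi(T)=\sum_{i=0}^w a_iT^i$, where the $a_i$ are non-negative integers and $a_0a_w\neq0$. Then
\begin{equation}\label{Nbound}
N-1\leq\min\left\{\frac{n\Psi(n)}{\Psi(1)},\ \frac{n^{w+1}\Psi(1)}{\Psi(n)}\right\}\leq n^{w/2+1}.
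\end{equation}
If $N=n^{w/2+1}+1$, then there is a positive integer $\theta$ such that one of the following holds:
\begin{itemize}
\item $w=1$, $\theta^2=n$, and $\Psi=a_w(T+\theta)$;
\item $w=2$, $\theta^2=2n$, and $\Psi=a_w(T^2+\theta T+n)$;
\item $w=4$, $\theta^2=3n$, and $\Psi=a_w(T^2+n)(T^2+\theta T+n)$.
\end{itemize}
In each case $\Psi(1)=a_wN/(n+1-\theta)$ and $2\gamma-2=N(\theta-2)/(n+1-\theta)$.
\end{proposition}

\begin{proof}
Put $r=\sqrt n$ and $N_k=|\cC(\F_{n^k})|$. For $k\in\mathbb Z$, let $S_k$ be the sum of $(\omega/r)^k$ over the $2\gamma$ eigenvalues $\omega$. Set
$$A=2\gamma-2+N>0,\qquad e_0=0,\qquad e_k=(N_{|k|}-N)r^{-|k|}\geq0\quad(k\neq0).$$
Since $S_{-k}=S_k$, we have for all $k$
$$S_k=r^k+r^{-k}-Nr^{-|k|}-e_k+A\delta_{k,0}.$$
Let $c_i=a_ir^i$, with $c_i=0$ for $i\notin[0,w]$. The hypothesis gives $\sum_ic_iS_{i-l}=0$ for every integer $l$, that is,
\begin{equation}\label{main}
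Ac_l=G(l)+\sum_ic_ie_{i-l},\qquad G(l):=\sum_ic_i\left(Nr^{-|i-l|}-r^{i-l}-r^{l-i}\right).
\end{equation}
Hence $G(-1)\leq0$ and $G(w+1)\leq0$. This is the first inequality in \eqref{Nbound}, because
\begin{align*}
r\,G(-1)&=(N-1)\Psi(1)-n\Psi(n),\\
r^{w+1}G(w+1)&=(N-1)\Psi(n)-n^{w+1}\Psi(1).
\end{align*}
The second inequality holds because the two fractions have product $n^{w+2}$.

Suppose that $N=n^{w/2+1}+1$. Then $G(-1)=G(w+1)=0$. Consider the operator
$$(\Delta u)(l)=(r+r^{-1})u(l)-u(l-1)-u(l+1).$$
It annihilates $r^{\pm l}$ and sends $r^{-|l|}$ to $(r-r^{-1})\delta_{l,0}$. Therefore
\begin{equation}\label{DeltaG}
(\Delta G)(l)=N(r-r^{-1})c_l\geq0 .
\end{equation}
As $r+r^{-1}>2$, the function $G$ cannot have a negative minimum on $[-1,w+1]$, so $G\geq0$ there. If $G(l)=0$ for some $l\in[0,w]$, then \eqref{DeltaG} forces $G(l\pm1)=0$. Thus $G$ would vanish on $[-1,w+1]$, contrary to $c_0>0$. So $G>0$ on $[0,w]$, and \eqref{main} shows that $c_0,\ldots,c_w$ are all positive.

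Now \eqref{main} with $l=-1$ gives $e_1=\dots=e_{w+1}=0$. Hence $Ac_l=G(l)$ for $-1\leq l\leq w+1$, and \eqref{DeltaG} becomes
\begin{equation}\label{rec}
c_{l-1}+c_{l+1}=\frac{\theta}{r}\,c_l\quad(0\leq l\leq w),\qquad \theta:=n+1-\frac{(n-1)N}{A}.
\end{equation}
So $(c_0,\ldots,c_w)$ is a positive eigenvector of the adjacency matrix of a path with $w+1$ vertices. It follows that
$$\frac\theta r=2\cos\frac{\pi}{w+2},\qquad c_l\ \text{is proportional to}\ \sin\frac{(l+1)\pi}{w+2}.$$
Here $w\geq1$, because $\gamma\geq1$. By \eqref{rec} with $l=0$, the number $\theta=na_1/a_0$ is rational. So the algebraic integer $4\cos^2(\pi/(w+2))=\theta^2/n$ is $1$, $2$ or $3$, and $w$ is $1$, $2$ or $4$, respectively. The values of the sines give $\Psi$, and hence $\Psi(1)$. The definition of $\theta$ gives the genus.
\end{proof}

\section{The field of definition of the branch locus}\label{SecField}

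\begin{lemma}\label{LemCorr}
Let $\cC_1,\cC_2$ be curves of genus $\gamma$. Let $W$ be a prime divisor on $\cC_1\times\cC_2$ whose projections $\pi_1,\pi_2$ are finite and separable, of degrees $d_1\geq d_2$. Suppose that there are $b$ points $(Q_1,Q_2)\in W$ such that $W$ meets $\{Q_1\}\times\cC_2$ and $\cC_1\times\{Q_2\}$ only at $(Q_1,Q_2)$. If $d_1>1$, then $b\leq2\gamma+2d_1-2$.
\end{lemma}

\begin{proof}
If $d_2=1$, then $W$ is the graph of a separable map $\cC_2\to\cC_1$ of degree $d_1$ with $b$ totally ramified points. The Riemann--Hurwitz formula gives $b\leq2-2\gamma$, which suffices.

Let $d_2\geq2$. For a local equation $F(x,s)$ of $W$, where $x$ and $s$ are parameters on $\cC_1$ and $\cC_2$, the expressions $(\partial F/\partial s)\,ds$ glue to a section of $\cO_W(W)\otimes\pi_2^*\Omega_{\cC_2}$. This section is non-zero, because $\pi_1$ is separable. By the Castelnuovo--Severi inequality $W^2\leq2d_1d_2$, its zero scheme has length
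$$W^2+d_2(2\gamma-2)\leq d_2(2d_1+2\gamma-2).$$

At each of the $b$ points we may take for $F$ a Weierstrass polynomial in $K[[x]][s]$ of degree $d_1$, whose constant term has order $d_2$. The local length is the order of the discriminant of $F$. The roots of an irreducible factor of degree $k$ whose constant term has order $c\geq1$ have valuation $c/k\geq1/d_1$. Equality would mean that $F$ is irreducible and $d_2=1$. So all roots have valuation greater than $1/d_1$, and the discriminant has order greater than $d_1-1$. Summing over the $b$ points gives $bd_1\leq d_2(2d_1+2\gamma-2)$, and $d_2\leq d_1$ concludes the proof.
\end{proof}

\begin{proposition}\label{PropDescent}
Assume \eqref{many}. Then $\cC$ has a model over $\F_n$, where $q^2=n^j$, over which the points of $\pi(B)$ are rational. Its Frobenius $\varphi$ satisfies
\begin{equation}\label{relation}
\sum_{0<i<j}\alpha_i\,\varphi^i(R)\sim d\pi(P_0)\qquad\text{for all }R\in\cC .
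\end{equation}
Here $\alpha_i$ and $\alpha_in^i/q$ are non-negative integers, and
\begin{equation}\label{degrees}
\sum_i\alpha_i=\sum_i\alpha_in^i/q=d .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{many} and \eqref{bmax} we have $2d<b\leq md$. So $m\geq3$ and $d<q$.

Consider the $K$-automorphisms of the perfect closure of $K(\cC)$ that map $K(\cC)$ onto $K(\cC)^{p^a}$ for some $a\in\mathbb Z$, and call $p^a$ the degree. They permute the points of $\cC$. Those with $a\geq0$ are the purely inseparable endomorphisms of $\cC$. Let $\mathcal G$ be the group of those that fix $\pi(B)$ pointwise. It contains $\Phi$ by Lemma~\ref{LemRational}. A non-trivial automorphism of $\cC$ has at most $2\gamma+2<b$ fixed points, so the degree is injective on $\mathcal G$. Thus $\mathcal G$ is generated by an endomorphism $\varphi$ of some degree $n>1$, and $\Phi=\varphi^j$ with $q^2=n^j$.

The map $\sigma:u\mapsto(u\circ\varphi)^{1/n}$ is an automorphism of the field $K(\cC)$, and the fixed field of $\sigma^j$ is $\F_{q^2}(\cC)$. So $\sigma$ acts on $\F_{q^2}(\cC)$ with order $j$, and induces a generator of ${\rm Gal}(\F_{q^2}/\F_n)$. Its fixed field defines a model of $\cC$ over $\F_n$ with Frobenius $\varphi$. The points of $\pi(B)$ are rational on this model.

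Let $W$ be a component of the divisor $Z$ of Lemma~\ref{LemZ}. By that lemma $W$ is not a fibre of either projection, and it passes through $(Q,Q')$ for every $Q\in\pi(B)$. Let $p^a$ and $p^{a'}$ be the inseparable degrees of its projections. Let $\cC_1$ and $\cC_2$ be the curves of genus $\gamma$ with function fields $K(\cC)^{1/p^a}$ and $K(\cC')^{1/p^{a'}}$. These fields lie in $K(W)$ and generate it. The map $\cC_1\times\cC_2\to\cC\times\cC'$ is bijective. So the reduced preimage of $W$ is birational to $W$, and its projections are separable of degree at most $d$. It satisfies the hypothesis of Lemma~\ref{LemCorr}, up to the order of the factors. Since $b>2\gamma+2d$, both degrees are $1$. Therefore
$$W=\{(\psi(R),R')\mid R\in\cC\}$$
for some $\psi\in\mathcal G$, say $\psi=\varphi^i$. The degree of $W$ over $\cC$ is $n^i/q$ times its degree over $\cC'$.

Let $\alpha_i$ be the degree of this component over $\cC'$, times its multiplicity in $Z$, and let $\alpha_i=0$ for the exponents $i$ that do not occur. The class of $Z$ is $\cL\boxtimes\cL'$, which gives \eqref{degrees}. If $\alpha_i\neq0$, then $\alpha_i$ and $\alpha_in^i/q$ are positive integers, so
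\begin{equation}\label{range}
q/n^i\leq\alpha_i\leq d,\qquad n^i/q\leq d .
\end{equation}
As $d<q$, this forces $0<i<j$. Restricting $Z$ to $\cC\times\{R'\}$ gives \eqref{relation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThStructure}]
Lemma~\ref{LemRational} and Proposition~\ref{PropDescent} give $m\mid q+1$, $j\geq2$, and i). Let $i_0$ and $i_1$ be the least and the greatest $i$ with $\alpha_i\neq0$, and put
$$\Psi(T)=\sum_i\alpha_iT^{i-i_0},\qquad w=i_1-i_0\leq j-2 .$$
By \eqref{relation}, $\varphi^{i_0}\Psi(\varphi)$ vanishes on the Jacobian of $\cC$. This proves ii).

If $\gamma=0$, then $b\leq n+1$ and $m\leq q+1$. If $\gamma>0$, then $w\geq1$, so $\alpha_{i_0}\leq d-1$. By \eqref{degrees} and \eqref{range} we have $\Psi(n)/\Psi(1)=q/n^{i_0}\leq d-1$. Then \eqref{Nbound} gives $b\leq n(d-1)+1<nd$. In both cases $mb\leq(n+1)(q+1)$.

If $\pi$ is unramified outside $B$, then
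\begin{equation}\label{RH}
2g-2=m(2\gamma-2)+(m-1)b .
\end{equation}
With \eqref{many}, this yields $2g<2m\gamma+mb<2mb-2(q+1)\leq2n(q+1)$.
\end{proof}

\section{Characterization of the four covers}\label{SecFour}

\begin{proposition}\label{PropFour}
Assume \eqref{many} and $b=q+1$, and let $n,j$ be as in Proposition~{\rm\ref{PropDescent}}. Then $j=2,3,4$ or $6$, and $\cC$ is the line, the Hermitian curve, the Suzuki curve or the Ree curve over $\F_n$, respectively. Moreover $m$ divides $n+1-\theta$, and $\cX$ is given over $K$ by \eqref{cover}.
\end{proposition}

\begin{proof}
Recall that $m\geq3$, and let $N=|\cC(\F_n)|\geq q+1$. If $\gamma=0$, then $N=n+1$, so $j=2$ and $n=q$. In this case $m\mid n+1$ by Lemma~\ref{LemRational}.

If $\gamma>0$, then \eqref{Nbound} gives
$$n^{j/2}+1\leq N\leq n^{w/2+1}+1\leq n^{j/2}+1 .$$
So $w=j-2$, and the equality case of Proposition~\ref{PropPoly} holds with $N=q+1$. From $\Psi(1)=(q+1)/m$ we obtain $ma_w=n+1-\theta$. This excludes $n=\theta=2$ and $n=\theta=3$, so $n,\theta,q$ are as in Table~\ref{tabDL}. Theorem~\ref{ThUnique} now identifies $\cC$.

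In all cases $\pi(B)=\cC(\F_n)$. Choose $P_0$ over $Q_\infty$. By \eqref{divf}, the function $f$ of Proposition~\ref{PropGap} is a constant multiple of $x^n-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThFour}]
By Proposition~\ref{PropGap}, $b=q+1$ and $\pi$ is cyclic and unramified outside $B$. Hence \eqref{RH} reads $2g=2m\gamma+(m-1)(q-1)$. The inequality $2g<(2m-3)q-1$ is therefore equivalent to $2m\gamma<(m-2)(q+1)$, which is \eqref{many}. Apply Proposition~\ref{PropFour}.
\end{proof}

\section{The values of $j$ and the cases $j=3$, $j=4$, and $j=6$}\label{SecCases}

\begin{proof}[Proof of Theorem~\ref{ThCases}]
We keep the notation of Section~\ref{SecField}, and put $N_k=|\cC(\F_{n^k})|$. From $1\leq w\leq j-2$ we get $j\geq3$, and \eqref{Nbound} gives
\begin{equation}\label{N1}
b\leq N_1\leq q+1 .
\end{equation}
Pushing \eqref{fund} forward by $\pi$ shows that $\Phi$ acts as $-q$ on the Jacobian of $\cC$. So every eigenvalue $\omega$ of $\varphi$ is a root of $T^j+q$.

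\smallskip
i) Let $j$ be even. No $\omega$ is real, so $w\geq2$. By \eqref{range}, $d^2\geq(q/n^{i_0})(n^{i_1}/q)=n^w$. Hence $N_1>2d\geq2n>n+1$, and the sum of the eigenvalues is non-zero. So some $\omega$ is not conjugate to $-\omega$ over $\mathbb Q$, which means that $\omega\in\mathbb Q(\omega^2)$.

Write $\omega=\zeta\sqrt n$. The order of $\zeta$ is $2k$, where $j/k$ is an odd integer. As $k$ is even, $\zeta\notin\mathbb Q(\zeta^2)=\mathbb Q(\omega^2)$. Thus $\sqrt n$ lies in $\mathbb Q(\zeta)$ but not in $\mathbb Q(\zeta^2)$. It follows that $n$ is not a square, and that the conductor of $\mathbb Q(\sqrt p)$ divides $2k$ but not $k$. This conductor is therefore even: it is $8$ with $p=2$, or $4p$ with $p\equiv3\pmod4$. Then $k$, and hence $j$, is an odd multiple of $4$ or of $2p$, respectively.

\smallskip
ii) Let $\omega_0$ be the root of $T^j+q$ with argument $\pi/j$. Since $1\leq w<j$ and the coefficients of $\Psi$ are non-negative, $\Psi(\omega_0)$ has positive imaginary part. So, for any $j$, no conjugate of $\omega_0$ is an eigenvalue. If $j$ is an odd prime, then $n$ is a square, and every root of $T^j+q$ other than $-\sqrt n$ is conjugate to $\omega_0$. Hence $\cC$ is $\F_n$-maximal.

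\smallskip
iii) For $j=3,4,6$, put $\theta=\sqrt n,\sqrt{2n},\sqrt{3n}$, respectively. This is an integer by the proofs of i) and ii). We have
\begin{align*}
T^4+n^2&=(T^2-\theta T+n)(T^2+\theta T+n)&&(j=4),\\
T^6+n^3&=(T^2-\theta T+n)(T^2+\theta T+n)(T^2+n)&&(j=6),
\end{align*}
and $\omega_0$ is a root of the first factor. So the characteristic polynomial of $\varphi$ is
$$(T+\theta)^{2\gamma},\qquad(T^2+\theta T+n)^\gamma,\qquad(T^2+\theta T+n)^u(T^2+n)^v,$$
respectively. In the last case $u+v=\gamma$, and $u>0$ because $N_1>n+1$.

Suppose first that $j\neq6$ or $v>0$. Then $\Psi$ is an integer multiple of the corresponding monic polynomial in Proposition~\ref{PropPoly}. Thus $m$ divides $n+1-\theta$, and $n,\theta,q$ are as in a row of Table~\ref{tabDL}. We claim that $\gamma$ is at most the genus of the curve in that row. For $j=3$ and $j=4$ this follows from \eqref{N1}, since $N_1$ equals $n+1+2\theta\gamma$ and $n+1+\theta\gamma$, respectively. For $j=6$ we have
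$$N_1=n+1+\theta u,\qquad N_4=n^4+1+n^2u-2n^2v .$$
So \eqref{N1} and $N_4\geq N_1$ give
$$\theta u\leq n^3-n,\qquad 2n^2v\leq n^4-n+(n^2-\theta)u .$$
Hence $u\leq n_0(n^2-1)$ and $v\leq n_0(n-1)(n+\theta+1)/2$. The sum of these bounds is $\frac32n_0(n-1)(n+n_0+1)$, the genus of the Ree curve. This proves the claim.

The right-hand side of \eqref{RH} is strictly increasing in each of $m$, $\gamma$ and $b$. Therefore
$$2g-2\leq(q+1)(\theta-2)+(n-\theta)(q+1)=(q+1)(n-2).$$
Equality forces $b=q+1$ and $m=n+1-\theta$, and then Proposition~\ref{PropFour} identifies $\cX$. Conversely, $\tH$, $\tS$ and $\tR$ have this genus.

It remains to treat $j=6$ and $v=0$. Here $N_2=n^2+1-n\gamma\geq N_1$ gives $\gamma\leq n-1$, so $b\leq n+1+\theta(n-1)$. Also $d=\Psi(1)\geq n+\theta+1$, so $m<n^2$. For $n=3$ we would have $b\leq10<2d$, contrary to \eqref{many}. Thus $n\geq27$, and
$$2g-2<m(2\gamma-2+b)<n^2(n-1)(\theta+3)<(q+1)(n-2).\qedhere$$
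\end{proof}

Table~\ref{tabEx} lists the known covers mentioned in the Introduction; $a$ denotes a power of $p$. Each of them satisfies \eqref{many}, is unramified outside $B$, and has genus $(\frac12+o(1))q^{1+2/j}$ as $n\to\infty$. So the exponent in Theorem~\ref{ThStructure} is sharp for every $j\geq2$. The first and third rows attain the bound $mb\leq(n+1)(q+1)$.

\begin{table}[htbp]
\caption{Maximal curves satisfying \eqref{many}}\label{tabEx}
\begin{center}\small
\begin{tabular}{l|l|c|c|c|c}
$\cX$ & $\cC$ & $n$ & $j$ & $m$ & $b$\\ \hline\hline
Hermitian, $q\geq4$ & line & $q$ & $2$ & $q+1$ & $q+1$\\
$\tH$ and the curves of \cite{BM,GGS} & Hermitian & $a^2$ & odd, $\geq3$ & $\frac{q+1}{a+1}$ & $a^3+1$\\
the curves of \cite{MW1} & line & $a^2$ & even, $\geq4$ & $q+1$ & $n+1$\\
$\tS$ & Suzuki & $2n_0^2$ & $4$ & $n+1-2n_0$ & $q+1$\\
$\tR$ & Ree & $3n_0^2$ & $6$ & $n+1-3n_0$ & $q+1$
\end{tabular}
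\end{center}
\end{table}

\end{document}
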